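\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsfonts,amsmath}

\begin{document}

\title{Two-Loop Running of Gauge Couplings from Kaluza-Klein Gravitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading effect of $(4+n)$-dimensional gravity on gauge couplings confined to a three-brane. The universal one-loop term reported earlier cancels. The first nonvanishing correction arises at two loops and is not universal. Up to a factor common to all gauge groups, it shifts the coefficient $b$ of the $\beta$ function by $-\frac{15}{88}(5T_f+4T_s)\kappa^2\sum m_{\vec n}^2/16\pi^2$, where $T_f$ and $T_s$ are the Dynkin indices of the Weyl fermions and real scalars. The result is independent of the gravitational gauge. It follows from a formula that expresses the gravitational running of marginal couplings as the gradient of the Weyl anomaly coefficient $c$. For gauge theories with fermions we also obtain the three-loop term. The complete Kaluza-Klein tower of a torus gives a finite, radius-dependent correction to the unification condition.
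\end{abstract}
\maketitle

Quantized general relativity makes definite predictions at energies far below the Planck mass, because logarithms and long-distance effects do not depend on its unknown ultraviolet completion \cite{Donoghue}. If gravity propagates in compact extra dimensions while the other fields are confined to a brane \cite{ADD}, a tower of massive gravitons appears. Their masses combine with Newton's constant into dimensionless numbers, which can enter the logarithmic running of the gauge couplings.

In four dimensions the question has a long history. The quadratic running proposed by Robinson and Wilczek \cite{RW} was found to depend on the gauge \cite{zero}. Power corrections also depend on the process used to define a coupling \cite{Anber}, although they remain of interest in Wilsonian flows \cite{Giacometti}. Folkerts, Litim and Pawlowski traced the vanishing of the one-loop term to a kinematic identity \cite{FLP}. Narain and Anishetty related it to electric-magnetic duality, and pointed out that mixed gauge-gravitational terms should appear at two loops \cite{NA}. The two-loop terms that we know of are proportional to the masses of charged fermions \cite{Lehum} and vanish for massless matter.

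For extra dimensions, Wu and Zhong \cite{WZ} reported a universal one-loop term $12g\kappa^2\sum m_{\vec n}^2/16\pi^2$ in the $\beta$ function, and inferred from it an ultraviolet fixed point. Ebert, Plefka and Rodigast \cite{EPR} found instead that the one-loop graphs cancel on a three-brane. We will confirm the cancellation. It leaves open what the leading effect of the tower is, and to our knowledge this has not been calculated.

Here we calculate it for an arbitrary gauge group and arbitrary massless matter. Instead of evaluating two-loop graviton graphs one by one, we reduce their sum to a coefficient in the operator product expansion (OPE) of two stress tensors. Conformal symmetry then relates this coefficient to the known coupling dependence of the Weyl anomaly. The main results are Eqs.~(\ref{grad}), (\ref{main}), (\ref{three}) and (\ref{thr}).

We use the model of Ref.~\cite{WZ} in Euclidean signature, with matter included:
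\begin{equation}
S=-\frac{1}{\hat\kappa^2}\int d^4x\,d^ny\sqrt{\hat g}\,\hat R+\int d^4x\sqrt{\gamma}\,{\cal L}.
\end{equation}
The extra dimensions form a torus of volume $R^n$, so that $m_{\vec n}^2=4\pi^2\vec n^2/R^2$ and $\hat\kappa^2=\kappa^2R^n=16\pi/M^{n+2}$. The brane sits at $y=0$ and feels the bulk only through its induced metric $\gamma_{\mu\nu}=\delta_{\mu\nu}+H_{\mu\nu}$. The Lagrangian ${\cal L}$ is renormalizable, with gauge, Yukawa and quartic couplings $g^I$, and we put $O_I=\partial{\cal L}/\partial g^I$. Scalars are conformally coupled for the moment. Vacuum energies and brane masses are tuned to zero, so that flat space is a solution. We work to first order in $\kappa^2$.

The $\beta$ functions without gravity are denoted by $\bar\beta^I$. For each gauge factor $\bar\beta^g=-bg^3/16\pi^2+\dots$, with
\begin{equation}
b=\tfrac{11}{3}C-\tfrac23T_f-\tfrac16T_s. \label{b}
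\end{equation}
Here $C$ is the adjoint Casimir, and $T_f$ and $T_s$ are the total Dynkin indices of the Weyl fermions and real scalars.

In de Donder gauge the propagator of the induced metric is
\begin{eqnarray}
\langle H_{\mu\nu}H_{\rho\lambda}\rangle&=&\Big(\delta_{\mu\rho}\delta_{\nu\lambda}+\delta_{\mu\lambda}\delta_{\nu\rho}-\frac{2\delta_{\mu\nu}\delta_{\rho\lambda}}{n+2}\Big)D(k),\nonumber\\
D(k)&=&\sum_{\vec n}\frac{\kappa^2}{k^2+m_{\vec n}^2}. \label{prop}
\end{eqnarray}
We decompose $H_{\mu\nu}=h_{\mu\nu}+2\sigma\delta_{\mu\nu}+\partial_\mu\zeta_\nu+\partial_\nu\zeta_\mu$, with $h$ transverse and traceless. Then $\sigma=\theta_{\mu\nu}H_{\mu\nu}/6$, where $\theta_{\mu\nu}=\delta_{\mu\nu}-k_\mu k_\nu/k^2$. Writing $h^2=h_{\mu\nu}h_{\mu\nu}$, we have in momentum space
\begin{equation}
\langle h^2\rangle=10D,\quad \langle\sigma^2\rangle=\frac{n-1}{6(n+2)}D,\quad\langle h_{\mu\nu}\sigma\rangle=0. \label{hs}
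\end{equation}
Both $h$ and $\sigma$ are invariant under linearized bulk diffeomorphisms, so Eq.~(\ref{hs}) holds in every gauge.

We first explain how the $\beta$ functions are extracted. Let $Z[\gamma]$ be the generating functional of the brane theory on a fixed smooth metric, renormalized covariantly in the $\overline{\rm MS}$ scheme. To first order in $\kappa^2$ and to all orders in $g^I$, gravity replaces it by
\begin{equation}
Z+Z'\langle H\rangle+\tfrac12Z''\langle HH\rangle, \label{avg}
\end{equation}
where primes denote functional derivatives at $\gamma=\delta$. All subdivergences of the brane theory have already been subtracted. New divergences can come only from the tadpole $\langle H\rangle$ and from the integral over the momentum $k$ of the single graviton line. We cut this integral off at $|k|=K$, which preserves Yang-Mills and Poincar\'e invariance.

The metric $\gamma$ equals the image of $e^{2\sigma}(\delta+h)$ under the diffeomorphism generated by $\zeta$, up to a remainder quadratic in $H$. The diffeomorphism is a change of variables for the brane fields and does not affect the couplings. The remainder enters Eq.~(\ref{avg}) only through its mean value. By Poincar\'e invariance this mean value and the tadpole are constants times $\delta_{\mu\nu}$, and at order $\kappa^2$ they do not involve the brane couplings. A constant rescaling $e^{2\sigma_0}$ of the metric is equivalent to $g^I\to g^I-\sigma_0\bar\beta^I$. Its logarithmic divergence therefore multiplies all $\beta$ functions by a single factor $1+\tau$. If the brane is allowed to bend, the tension-independent branon graphs are tadpoles as well \cite{CPRS,EPR} and can only change $\tau$.

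All dependence on the gravitational gauge and on the parameterization of the metric thus resides in $\tau$. This constant relabels the scale along a renormalization group trajectory without changing the trajectory. Contino \emph{et al.} found in the same way that the gauge dependence of brane masses is a change of units \cite{CPRS}, and a common factor in the $\beta$ functions is familiar from two-dimensional gravity \cite{KKP}. Below we freely absorb into $\tau$ any constant that is independent of the brane theory.

It remains to integrate over $h$ and $\sigma$. When $k$ is far above the external momenta, the OPE replaces the two insertions in $Z''$, together with their contact term, by local operators. Only scalars survive the average over the direction of $k$. Those of dimension below four renormalize the tension and masses that we have tuned. Those of dimension above four cannot feed back into $g^I$ at order $\kappa^2$, because the brane theory has no mass scale. Up to total derivatives and equations of motion, what remains is
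\begin{equation}
\delta S=\int d^4x\,\big(w^Ih^2+v^I\sigma^2\big)O_I , \label{ope}
\end{equation}
where $w^I$ and $v^I$ are functions of the couplings at the scale $k$. Integrating out a shell of momenta near $K$ gives
\begin{equation}
K\frac{dg^I}{dK}=(1+\tau)\bar\beta^I-\frac{K^4D(K)}{8\pi^2}\Big[10w^I+\frac{(n-1)v^I}{6(n+2)}\Big].
\end{equation}

As in Ref.~\cite{WZ}, we keep for now a finite number of Kaluza-Klein levels. Each contributes $\kappa^2(K^2-m_{\vec n}^2+m_{\vec n}^4/K^2-\dots)$ to $K^4D$. A term proportional to $K^{j}$ with $j\neq0$ can be removed by a redefinition $g^I\to g^I+K^ju^I(g)$. Indeed, this changes the flow by $K^j(ju^I+\bar\beta^J\partial_Ju^I-u^J\partial_J\bar\beta^I)$, and one can solve for $u$ order by order. The term with $j=0$ is the logarithm seen in dimensional regularization. It gives
\begin{eqnarray}
\beta^I&=&(1+\tau)\bar\beta^I+\eta\Big[20\,w^I+\frac{n-1}{3(n+2)}\,v^I\Big],\label{master}\\
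\eta&\equiv&\frac{\kappa^2}{16\pi^2}\sum_{\vec n}m_{\vec n}^2 .
\end{eqnarray}
An $\ell$-loop OPE coefficient of the brane theory thus determines an $(\ell+1)$-loop gravitational correction.

The scalar mode does not contribute to $\beta^g$ at order $g$ or $g^3$. By the local renormalization group \cite{Osborn}, a Weyl factor acts on the marginal operators through the position-dependent couplings $g^I-\sigma\bar\beta^I+\frac12\sigma^2\bar\beta^J\partial_J\bar\beta^I$. Hence $v^I$ is quadratic in the $\beta$ functions. Counting Yukawa couplings as $O(g)$ and quartic couplings as $O(g^2)$, we have $v^g=O(g^5)$.

This remains true for a nonconformal coupling $\xi$ of the scalars to curvature. That coupling adds terms quadratic in $h$ or $\sigma$ that multiply the dimension-two operator $\phi^2$, and a linear vertex proportional to $(\xi-\frac16)\phi^2\partial^2\sigma$. Two such vertices could contribute at order $g^3$ only through the one-loop coefficient of $F^2$ in the OPE $\phi^2\times\phi^2$. Apply the shell argument to an auxiliary field with a constant propagator, whose exchange produces a quartic coupling $\lambda$. The same coefficient then gives a term $g^3\lambda$ in the ordinary two-loop gauge $\beta$ function. There is no such term \cite{MV}, so the coefficient vanishes.

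We now show that $w^g$ vanishes at tree level, which recovers the cancellation of Refs.~\cite{EPR,FLP,NA}. Let $\chi_{\mu\nu}$ be any traceless fluctuation with an $O(4)$-invariant propagator. The classical Yang-Mills action is Weyl invariant and the mean of $\chi_{\mu\rho}\chi_{\rho\nu}$ is a pure trace, so we may use the metric $e^\chi$ in place of $\delta+\chi$. With $F\cdot F=\frac12F_{\mu\nu}F_{\mu\nu}$, the Lagrangian is $\frac12F\cdot e^{-Q}F$, where
\begin{equation}
(QF)_{\mu\nu}=\chi_{\mu\rho}F_{\rho\nu}+\chi_{\nu\rho}F_{\mu\rho}.
\end{equation}
Integrating out the gauge fluctuation of momentum $k$ in a slowly varying background $F$ leaves
\begin{equation}
\delta{\cal L}=\tfrac14|QF|^2-\tfrac12|\Pi\, QF|^2, \label{tree}
\end{equation}
where $\Pi$ projects on two-forms of the form $k\wedge a$. The two terms are the seagull and exchange graphs. The $O(4)$ average of a quadratic form on two-forms is $F\cdot F/6$ times its trace, which here is $\frac14{\rm tr}\,Q^2-\frac12{\rm tr}\,\Pi Q^2$. The Hodge star obeys $*Q*=-Q$, because $\chi$ is traceless, and $*\Pi*=1-\Pi$. Therefore ${\rm tr}\,\Pi Q^2=\frac12{\rm tr}\,Q^2$, and the average is zero for every graviton mass.

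For comparison with Ref.~\cite{WZ}, take $\chi$ to be the traceless part of $H$ in Eq.~(\ref{prop}). Since ${\rm tr}\,Q^2=2\chi_{\mu\nu}\chi_{\mu\nu}$, the two graphs change the Lagrangian by the relative amounts $\pm\langle\chi_{\mu\nu}\chi_{\mu\nu}\rangle/6$, whose logarithmic parts are $\mp6\eta\ln K$. The pole coefficient $12\eta$ in the self-energy of Ref.~\cite{WZ} equals the sum of their magnitudes.

To go beyond tree level we use conformal symmetry. Consider a four-dimensional conformal theory with scalar primaries $O_I$ of dimension four, and let $\langle O_I(x)O_J(0)\rangle=G_{IJ}/x^8$. Let $c$ be the coefficient of the squared Weyl tensor in the trace anomaly, normalized to $1/120$ for a real scalar. We claim that
\begin{equation}
w^I=\frac{9}{2\pi^4}\,G^{IJ}\partial_Jc . \label{w}
\end{equation}

To prove this, add $\int\varphi\,O_J$ to the action, and let $\Gamma_3$ be the term of order $\varphi hh$ in $-\ln Z$. We examine two of its logarithms. First, the stress tensor two-point function gives $-\ln Z\supset-(c/32\pi^2)\,k^4\ln(\mu/k)\,h^2$. For constant $\varphi$ it follows that
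\begin{equation}
\Gamma_3\supset-\frac{\partial_Jc}{32\pi^2}\,k^4\ln\frac{\mu}{k}\;\varphi\,h^2 . \label{lim1}
\end{equation}
Second, let $\varphi$ carry a momentum $p\ll k$. The Fourier transform of $1/x^8$ is $-(\pi^2/96)p^4\ln p$ plus a polynomial, so the source induces $\langle O_I\rangle=(\pi^2/96)G_{IJ}\,\varphi\, p^4\ln p$. Other primaries are orthogonal to $O_J$, and descendants of the $O_I$ are suppressed by $p/k$. By Eq.~(\ref{ope}), the leading term nonanalytic in $p$ is
\begin{equation}
\Gamma_3\supset\frac{\pi^2}{96}\,G_{JI}w^I\,p^4\ln p\;\varphi\,h^2 . \label{lim2}
\end{equation}
Local counterterms affect neither logarithm.

Conformal invariance and conservation fix the parity-even correlator $\langle TTO_J\rangle$ up to one constant \cite{OP,CMT}. A parity-odd part cannot contribute to $h^2$. The unique structure is generated by coupling a scalar to the squared Weyl tensor in five-dimensional anti-de Sitter space \cite{CMT,MP}. The connection of such a coupling with a varying $c$ is discussed in Refs.~\cite{Nakayama,MP}. We use it only to represent the solution of the Ward identities, and do not assume that the theory has a holographic dual. Thus, for some constant $A$,
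\begin{equation}
\Gamma_3=A\int d^4x\int\frac{dz}{z}\,\varphi f(pz)\,W^2 . \label{ads}
\end{equation}
Here $W$ is the linearized Weyl tensor of the metric $dz^2+(\delta_{\mu\nu}+\tilde h_{\mu\nu})dx^\mu dx^\nu$ with $\tilde h=f(kz)h$. The bulk-to-boundary profile
\begin{equation}
f(s)=\tfrac12s^2K_2(s)=1-\frac{s^2}{4}-\frac{s^4}{16}\ln s+O(s^4) \label{f}
\end{equation}
obeys $f''=f+3f'/s$ and $f'=-\frac12s^2K_1(s)$.

In both limits $W^2$ is needed only for opposite graviton momenta. Since $\tilde h$ has no components along $z$ or $k$, the squared Riemann tensor is $(\partial_A\partial_B\tilde h_{\mu\nu})^2$, the Ricci tensor is $-\frac12\partial_A\partial_A\tilde h_{\mu\nu}$, and the scalar curvature vanishes. Subtracting $4/3$ of the squared Ricci tensor from the squared Riemann tensor gives $W^2=k^4U(kz)h^2$, with
\begin{eqnarray}
U(s)&=&f''^2+2f'^2+f^2-3f'^2/s^2\nonumber\\
&=&2f^2+6ff'/s+2f'^2+6f'^2/s^2 . \label{U}
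\end{eqnarray}
Since $U(0)=\frac12$, the logarithm from small $z$ at $p=0$ matches Eq.~(\ref{lim1}) when $A=-\partial_Jc/16\pi^2$.

For the second limit we use the standard integral
\begin{equation}
\int_0^\infty\! ds\,s^{r-1}K_iK_j=\frac{2^{r-3}}{\Gamma(r)}\prod_{\pm,\pm}\Gamma\Big(\frac{r\pm i\pm j}{2}\Big).
\end{equation}
The four terms in the second line of Eq.~(\ref{U}) give
\begin{equation}
\int_0^\infty\! ds\,s^3U=\frac{96}{7}-\frac{48}{5}+\frac{192}{35}+\frac{12}{5}=12 .
\end{equation}
Because $U$ decays exponentially, $f(pz)$ may be expanded under the integral in Eq.~(\ref{ads}). The logarithm in Eq.~(\ref{f}) then yields $-\frac34A\,p^4\ln p\;\varphi h^2$. Comparison with Eq.~(\ref{lim2}) gives $G_{JI}w^I=-72A/\pi^2$, which is Eq.~(\ref{w}).

At a conformal point $\bar\beta^I$ and $v^I$ vanish, and Eq.~(\ref{master}) becomes
\begin{equation}
\beta^I=\frac{90}{\pi^4}\,\eta\;G^{IJ}\partial_Jc . \label{grad}
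\end{equation}
The Kaluza-Klein gravitons drive the marginal couplings along the gradient of $c$. This formula does not require the brane theory to be weakly coupled.

At weak coupling the required terms of $c$ are known \cite{JO}. For a gauge factor of dimension $d_G$, Yukawa interactions $\frac12Y^a_{ij}\phi^a\psi_i\psi_j+{\rm h.c.}$, and a self-interaction $\lambda\phi^4/4!$ of one real scalar, the leading term in each coupling is
\begin{eqnarray}
\delta c&=&-\frac{2d_GXg^2}{9\,(4\pi)^2}-\frac{{\rm tr}\,Y^aY^{a\dagger}}{48\,(4\pi)^2}-\frac{\lambda^2}{864\,(4\pi)^4},\label{c}\\
X&\equiv&C-\tfrac{7}{16}T_f-\tfrac14T_s . \label{X}
\end{eqnarray}
The normalizations of $C$ and $T_f$ can be checked against Eq.~(4.1) of Ref.~\cite{ZC}, and those of $T_s$ and $Y$ against Eqs.~(16)--(18) of Ref.~\cite{AFGJ}. For instance, a chiral multiplet of index $T$ has $T_f=T$, $T_s=2T$ and gaugino couplings with ${\rm tr}\,Y^aY^{a\dagger}=4g^2d_GT$. Equation (\ref{c}) then gives $d_GTg^2/8(4\pi)^2$, as in that reference.

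Now we apply these results to a general gauge theory. The term of order $g^3$ in $w^g$ is a one-loop OPE coefficient with two external gauge fields. It is therefore a linear combination of $C$, $T_f$ and $T_s$ with universal numerical coefficients, and it contains no Yukawa or quartic couplings. We may set those couplings to zero. If in addition $b=0$, no coupling is renormalized at relative order $g^2$. The correlator $\langle TTO_g\rangle$ then obeys the conformal Ward identities at this order, and Eq.~(\ref{w}) applies.

For canonically normalized fields $O_g=-F^2/2g$, where $F^2=F^a_{\mu\nu}F^a_{\mu\nu}$. The free correlator $\langle F^2(x)F^2(0)\rangle=48d_G/\pi^4x^8$ gives $G_{gg}=12d_G/\pi^4g^2$. Equations (\ref{w}) and (\ref{c}) then give $w^g=-Xg^3/96\pi^2$ whenever $b=0$. Theories with $b=0$ span a plane in the space of $(C,T_f,T_s)$, as is shown by $SU(2)$ with 11 Dirac doublets and $SU(2)$ with 22 real adjoint scalars. A linear function that vanishes on this plane is a multiple of $b$. Hence for every theory
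\begin{equation}
w^g=\frac{g^3}{16\pi^2}\Big(-\frac X6+x_0\,b\Big)+O(g^5), \label{wg}
\end{equation}
with a universal number $x_0$. In Eq.~(\ref{master}) the term $x_0b$ only shifts $\tau$. Using the identity $X=\frac3{11}b-\frac{9}{176}(5T_f+4T_s)$, we arrive at $\beta^g=-b_{\rm eff}\,g^3/16\pi^2+O(g^5)$ with
\begin{eqnarray}
b_{\rm eff}&=&(1+\tau)\Big[b+\frac{10}{3}\,\eta X\Big]\nonumber\\
&=&(1+\tau')\Big[b-\frac{15}{88}\,\eta\,(5T_f+4T_s)\Big], \label{main}
\end{eqnarray}
where $\tau'=\tau+10\eta/11$. This is the leading gravitational correction.

The ratios of the $b_{\rm eff}$ of different gauge factors are free of $\tau$, and hence of the gravitational gauge. They are also independent of the subtraction scheme. A finite counterterm for the one-loop graviton graphs rescales $g$ by an amount that is the same for all gauge groups, which only changes $\tau$. Redefinitions of order $\eta g^3$ do not affect the $g^3$ term at all.

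Several independent calculations test this derivation. The first two come from quadratic gravity, where $\langle h^2\rangle=10f_2^2/k^4$ at large $k$. In our formulas this corresponds to $\eta=-f_2^2/16\pi^2$. For the interactions $\lambda\phi^4/4!$ and $y\phi\bar\psi\psi$, with one Dirac fermion, the free propagators give $G_{\lambda\lambda}=1/6144\pi^8$ and $G_{yy}=1/4\pi^6$, and ${\rm tr}\,YY^\dagger=2y^2$. Equations (\ref{w}) and (\ref{c}) yield $w^\lambda=-\lambda/4$ and $w^y=-3y/32$, so that
\begin{equation}
\delta\beta^\lambda=-5\,\eta\lambda,\qquad\delta\beta^y=-\tfrac{15}{8}\,\eta y .
\end{equation}
These reproduce the terms $5f_2^2\lambda/16\pi^2$ and $\frac{15}8f_2^2y/16\pi^2$ that Salvio and Strumia obtained from graviton loops \cite{SS}. With the same substitution, Eq.~(\ref{main}) supplies the two-loop term $g^3f_2^2$ of that theory, up to the common factor.

The other tests concern the gauge coupling itself, and also extend the result by one order. Consider $n_f$ Dirac fermions in a representation of index $T$ and Casimir $C_F$. Put $N=n_fT=T_f/2$, $a=g^2/4\pi^2$ and
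\begin{eqnarray}
B&\equiv&\bar\beta^g/g=-\beta_0a-\beta_1a^2+\dots,\nonumber\\
\beta_0&=&\tfrac{11}{12}C-\tfrac13N,\nonumber\\
\beta_1&=&\tfrac{17}{24}C^2-\tfrac5{12}CN-\tfrac14C_FN .
\end{eqnarray}
Zoller and Chetyrkin \cite{ZC} computed the coefficient of $O_1=-F^2/4=gO_g/2$ in the OPE of $T_{\mu\nu}$ and $T_{\rho\lambda}$. Up to contact terms it equals $2C_{\cal T}P^{(2)}_{\mu\nu\rho\lambda}+C_{\cal S}\theta_{\mu\nu}\theta_{\rho\lambda}$, where $P^{(2)}$ is the transverse traceless projector. Through order $a^2$, their Eqs.~(4.10) and (4.13) read
\begin{eqnarray}
C_{\cal T}&=&-\tfrac5{72}(4C+N)\,a+t_2a^2,\nonumber\\
t_2&=&-\tfrac{83}{432}C^2+\tfrac{41}{432}CN+\tfrac{43}{96}C_FN-\tfrac1{216}N^2,\nonumber\\
C_{\cal S}&=&-\tfrac89B\big(1+\tfrac12B\big). \label{zc}
\end{eqnarray}

Covariance fixes the contact terms. The scalar part of the response linear in $H$ is that of $\int\sqrt\gamma\,\rho$, where a constant rescaling gives $4\rho=-\bar\beta^gO_g$. Once this functional is subtracted there is no linear term, so the quadratic term is transverse and equals $-\frac18(2C_{\cal T}h^2+36C_{\cal S}\sigma^2)O_1$. The quadratic part of $\sqrt\gamma$ is $8\sigma^2-h^2/4$. Adding the two contributions, we find
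\begin{equation}
\frac{w^g}{g}=-\frac{C_{\cal T}}8+\frac B{16},\qquad\frac{v^g}{g}=-\frac94C_{\cal S}-2B . \label{wv}
\end{equation}
By Eq.~(\ref{zc}), $v^g=gB^2+O(g^7)$, which confirms that the scalar mode has no $g^3$ term. Moreover, $C_{\cal T}$ can be rewritten as
\begin{equation}
C_{\cal T}=\tfrac13Xa+\tfrac23B+\big(t_2+\tfrac23\beta_1\big)a^2 . \label{ct}
\end{equation}
This reproduces Eq.~(\ref{wg}) for both color structures, with $x_0=1/48$.

Equation (\ref{w}) can also be tested at the next order. At a weakly coupled zero of $B$ \cite{BZ}, the operator $O_g$ has dimension $4+O(a^2)$, and we may set $N=11C/4$ in the subleading terms. The two-point functions in Eqs.~(4.1) and (4.7) of Ref.~\cite{ZC} then give
\begin{eqnarray}
\delta c/d_G&=&-\tfrac1{18}Xa+\tfrac{1}{1536}(13C^2-99CC_F)\,a^2,\nonumber\\
G_{gg}&=&\frac{12d_G}{\pi^4g^2}\Big(1-\frac{Ca}{3}\Big).
\end{eqnarray}
With $X=-45C/32$ in the subleading term, Eqs.~(\ref{w}) and (\ref{wv}) predict
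\begin{equation}
C_{\cal T}=\tfrac13Xa+\tfrac{33}{128}\,C\,(3C_F-C)\,a^2 .
\end{equation}
At $N=11C/4$ the direct calculation has $t_2=(13C^2+473CC_F)/384$ and $\frac23\beta_1=-(112C^2+176CC_F)/384$. Inserted in Eq.~(\ref{ct}), these agree exactly with the prediction.

For arbitrary $N$, Eqs.~(\ref{master}), (\ref{zc}) and (\ref{wv}) give the gravitational correction through three loops:
\begin{eqnarray}
\frac{\beta^g}{g}&=&(1+\tau)B+\tfrac{25}{144}(4C+N)\,\eta a\nonumber\\
&&+\Big[\tfrac{415}{864}C^2-\tfrac{205}{864}CN-\tfrac{215}{192}C_FN+\tfrac{5}{432}N^2\nonumber\\
&&\quad+\frac{n-1}{3(n+2)}\beta_0^2\Big]\eta a^2+O(\eta a^3). \label{three}
\end{eqnarray}
The three-loop term refers to schemes that, like ours, have no finite renormalization of order $\eta g$. The four-loop term follows in the same way by inserting the coefficients of Ref.~\cite{Zoller} into Eq.~(\ref{wv}).

We turn to the consequences. Since $\beta^g$ has no term linear in $g$, the fixed point $g_*^2\propto\eta/b$ of Ref.~\cite{WZ} is absent. The tendency against asymptotic freedom proposed there does survive in a different form. The second line of Eq.~(\ref{main}) shows that, when the scale is measured by the running of a pure Yang-Mills coupling, Kaluza-Klein gravitons always strengthen the screening by matter. The fermion term in Eq.~(\ref{b}) is multiplied by $1+\frac{225}{176}\eta$, and the scalar term by $1+\frac{45}{11}\eta$. In the Standard Model, with unified normalization of hypercharge,
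\begin{eqnarray}
(b_1,b_2,b_3)&=&\big(-\tfrac{41}{10},\ \tfrac{19}6,\ 7\big),\nonumber\\
(X_1,X_2,X_3)&=&\big(-\tfrac{111}{40},\ -\tfrac78,\ \tfrac38\big). \label{sm}
\end{eqnarray}
The two vectors are not proportional, so the correction cannot be absorbed into $\tau$.

The sum over the tower can be treated in two ways. The first keeps the levels below a mass $\Lambda\gg1/R$, as in Ref.~\cite{WZ}. Replacing the sum by an integral gives
\begin{equation}
\eta=\frac{2}{\pi(n+2)(4\pi)^{n/2}\Gamma(n/2)}\Big(\frac\Lambda M\Big)^{n+2}.
\end{equation}
Equation (\ref{main}) then fixes the terms $m_{\vec n}^2\ln m_{\vec n}^2$ that these levels leave in the low-energy couplings. The relative size of the effect in different gauge groups is predicted, but its overall size depends on the truncation.

The second way keeps the whole tower and asks how the couplings depend on $R$ at fixed $\hat\kappa$. By Poisson summation, $\int d^4k\,D(k)/(2\pi)^4$ is $\hat\kappa^2$ times a sum of massless $(4+n)$-dimensional propagators at the separations $R\vec l$, with $\vec l\in\mathbb Z^n$. The term $\vec l=0$ contains all the divergences. It is independent of $R$ and is absorbed into the couplings of the uncompactified theory. The other terms add up to the convergent sum
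\begin{equation}
P=\frac{4\,\Gamma(1+n/2)}{\pi^{1+n/2}(MR)^{n+2}}\sum_{\vec l\neq0}\frac1{|\vec l\,|^{n+2}} .
\end{equation}
This comes from momenta $k\sim1/R$, so Eq.~(\ref{ope}) applies at energies $E\ll1/R$, with relative corrections of order $(ER)^2$. It gives $\delta g=10Pw^g$, up to a common rescaling of lengths. For $\alpha_i=g_i^2/4\pi$ and to leading order in the brane couplings, Eq.~(\ref{wg}) yields
\begin{equation}
\delta\alpha_i^{-1}=\frac{5P}{6\pi}\,X_i+\tau_R\,b_i , \label{thr}
\end{equation}
where $\tau_R$ is the same for all $i$.

In the Standard Model, one-loop unification requires the combination $115\alpha_1^{-1}-333\alpha_2^{-1}+218\alpha_3^{-1}$ to vanish. Its coefficients are orthogonal to $b_i$, so $\tau_R$ drops out, and Eqs.~(\ref{sm}) and (\ref{thr}) give
\begin{equation}
\delta\Big(\frac{115}{\alpha_1}-\frac{333}{\alpha_2}+\frac{218}{\alpha_3}\Big)=\frac{45}{\pi}\,P .
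\end{equation}
This shift is very small unless $1/R$ approaches the fundamental scale $M$. It is nevertheless nonzero, and it depends neither on the gravitational gauge nor on any cutoff.

\end{document}
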